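\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PV}{\mathbb{P}(V)}
\newcommand{\ddb}{\partial\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

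\begin{document}

\begin{center}
{\large \textbf{A uniform bound for fixed subgroups in Artin groups\\ of spherical and FC type}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A_\Gamma$ be an Artin group of spherical or FC type. We prove that the subgroup fixed by any product of inner automorphisms, graph automorphisms and the global inversion can be generated by a number of elements depending only on $\Gamma$. In particular centralisers have uniformly bounded rank, including in types $E_6$, $E_7$ and $E_8$. These subgroups need not be Artin groups. Together the two statements answer a question of Jones and Vaskou. For a general Artin group, we reduce the existence of such a bound to the cliques of $\Gamma$. Our main tool is an action of each irreducible spherical Artin group on a $\CAT(-1)$ space.
\end{abstract}

\tableofcontents

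\section{Introduction}

The elements of a group $G$ that are fixed by an automorphism $\gamma$ form the \emph{fixed subgroup} $\Fix(\gamma)$. The model result on these subgroups is the theorem of Bestvina and Handel that $\Fix(\gamma)$ has rank at most $n$ when $G$ is free of rank $n$ \cite{BeH}. Here and below, the \emph{rank} of a group is its least number of generators. Without negative curvature one cannot take even finite generation for granted, as it fails for $F_2\times\Z$; see \cite{Fio} for positive results on right-angled Artin groups. A bound that is independent of $\gamma$ asks for much more. For inner automorphisms it is a bound on the ranks of all centralisers.

This paper establishes such a bound for Artin groups. Let $\Gamma$ be a finite simplicial graph with vertex set $S$, whose edges $\{s,t\}$ carry integer labels $m_{st}\ge2$. The \emph{Artin group} $A_\Gamma$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{st}$ letters. Adding the relations $s^2=1$ gives the Coxeter group $W_\Gamma$. We say that $A_\Gamma$ is \emph{spherical} if $W_\Gamma$ is finite, of \emph{FC type} if every clique of $\Gamma$ defines a spherical Artin group, and of \emph{large type} if all labels are at least $3$. The FC class contains the spherical and the right-angled Artin groups.

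\begin{definition}
Following \cite{JV}, we write $\Aut_\Gamma(A_\Gamma)$ for the group generated by the inner automorphisms $\varphi_g$, the label-preserving graph automorphisms $\sigma\in\Aut(\Gamma)$, and the \emph{global inversion} $\iota$, which inverts every $s\in S$. We say that $A_\Gamma$ has \emph{bounded fixed subgroups} if there is a constant $c(\Gamma)$ such that $\Fix(\gamma)$ has rank at most $c(\Gamma)$ for every $\gamma\in\Aut_\Gamma(A_\Gamma)$.
\end{definition}

Some restriction on $\gamma$ is needed, since $\langle a,b\mid abab=baba\rangle$ has an automorphism with infinitely generated fixed subgroup \cite[Example 1.4]{JV}. Jones and Vaskou showed that large-type Artin groups have bounded fixed subgroups, and that these subgroups are again Artin groups \cite[Theorem 1.2]{JV}. They asked whether finite generation, the uniform bound, and the property of being an Artin group persist in spherical and FC type \cite[Question 1.7]{JV}.

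Several cases were understood. Crisp treated graph automorphisms in FC type \cite{Cri}. Centralisers in spherical Artin groups are finitely generated, and generators can be computed \cite{FGM}. Finite generation of centralisers in FC type follows from the biautomaticity proved by Huang and Osajda \cite{HO}. In both approaches the number of generators produced depends on the element. For braid groups, Gonz\'alez-Meneses and Wiest bounded the ranks of centralisers by means of the Nielsen--Thurston classification \cite{GMW}. That argument needs a surface, and we know of no earlier bound in types $E_6$, $E_7$ and $E_8$. Our main result is the following.

\begin{theorem}\label{thmMain}
Let $A_\Gamma$ be an Artin group of spherical or FC type. There is a constant $c(\Gamma)$ such that, for every $\gamma\in\Aut_\Gamma(A_\Gamma)$, the subgroup $\Fix(\gamma)$ is generated by at most $c(\Gamma)$ elements. In particular, this holds for the centraliser of every element of $A_\Gamma$.
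\end{theorem}

The remaining part of the question has a negative answer, as a known centraliser shows.

\begin{example}
In the braid group on four strands, $\Fix(\varphi_{s_1s_3})$ is a semidirect product $\langle s_1,s_3\rangle\rtimes\langle s_2s_1s_3s_2\rangle\cong\Z^2\rtimes\Z$, where the last generator swaps the first two \cite{GMW}. This group is virtually abelian but not abelian. It is therefore not an Artin group, because a non-abelian Artin group contains $F_2$.
\end{example}

We pass from spherical type to FC type by a result that applies to every Artin group. Its proof uses the recent solution of the parabolic intersection conjecture \cite{OAI}. The spherical case does not depend on that work.

\begin{theorem}\label{thmCliques}
Let $A_\Gamma$ be any Artin group. If $A_T$ has bounded fixed subgroups for every clique $T$ of $\Gamma$, then so does $A_\Gamma$.
\end{theorem}

Combined with \cite{JV}, this gives a bound on a class containing both their setting and ours.

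\begin{corollary}\label{corMixed}
Suppose that for every clique $T$ of $\Gamma$, each irreducible factor of $A_T$ is spherical or of large type. Then $A_\Gamma$ has bounded fixed subgroups.
\end{corollary}

Let us describe the strategy. In \cite{JV}, the group $\Fix(\gamma)$ is read off from its action on the minimal set of $\gamma$ in the Deligne complex. A spherical Artin group fixes a vertex of that complex, so another space is needed.

\begin{theorem}\label{thmIntroSpace}
Let $A_\Gamma$ be an irreducible spherical Artin group with $|S|\ge2$. Then $A_\Gamma\rtimes(\Aut(\Gamma)\times\langle\iota\rangle)$ acts on a complete $\CAT(-1)$ space, with discrete orbits and compact quotient. In the pure Artin group, each point stabiliser is the product of the cyclic group generated by the full twist and the pure part of a proper parabolic subgroup.
\end{theorem}

A more precise statement is Theorem \ref{thmSpace}. The space comes from work of Couwenberg, Heckman and Looijenga \cite{CHL}, which extends that of Deligne and Mostow \cite{DM}. They equip the complement of a reflection arrangement with geometric structures depending on a parameter $k$. For $k<1$ the complement is a flat cone, and for $k$ slightly larger than $1$ its projectivisation is complex hyperbolic. Our space is the completed universal cover of the latter.

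The difficulty is to bound the curvature at the points added by the completion. For orthogonal arrangements this was done in \cite{ACT}. In general it is the kind of statement predicted by conjectures of Allcock \cite{All} and of Panov and Petrunin \cite{PP}. We prove an inequality for the K\"ahler potential (Proposition \ref{propInequality}), which shows that the link of the flat cone shrinks monotonically as $k$ increases. As $k$ tends to $1$, any given null-homotopy becomes short. Bowditch's idea of shrinking short loops \cite{Bow} then lets us carry this information back to smaller $k$, and shows that the completed universal covers of the cones are $\CAT(0)$.

Our constants are not explicit, and we do not treat all Artin groups. By Theorem \ref{thmCliques}, what is left is the following.

\begin{question}
Does $A_\Gamma$ have bounded fixed subgroups whenever $\Gamma$ is complete? Can $c(\Gamma)$ be taken quadratic in $|S|$, as it can in large type?
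\end{question}

The paper is organised as follows. Section \ref{secPrelim} contains background on parabolic subgroups and on short loops. In Section \ref{secMetrics} we study the family of metrics, and in Section \ref{secSpace} we prove Theorem \ref{thmIntroSpace}. Section \ref{secSpherical} proves Theorem \ref{thmMain} in spherical type. Section \ref{secCliques} proves Theorem \ref{thmCliques}, using only Section \ref{secPrelim}, and deduces the remaining statements.

\section{Preliminaries}\label{secPrelim}

We first fix notation for automorphisms. We then discuss projections onto parabolic subgroups, and finally recall the tools we need from comparison geometry.

\subsection{Automorphisms and parabolic subgroups}

\begin{notation}
We write $A=A_\Gamma$ and $W=W_\Gamma$. The image of $a\in A$ in $W$ is $\overline a$, and the kernel of $A\to W$ is the \emph{pure Artin group} $P$. We set
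$$\widehat A=A\rtimes(\Aut(\Gamma)\times\langle\iota\rangle).$$
Every element of $\Aut_\Gamma(A)$ is the conjugation by some $\gamma=a\psi\in\widehat A$, where $a\in A$ and $\psi\in\{\sigma,\sigma\iota\}$ with $\sigma\in\Aut(\Gamma)$. We use the same letter for the element and for the automorphism. Thus $\Fix(\gamma)$ is the centraliser of $\gamma$ in $A$.
\end{notation}

We identify a subset $T\subseteq S$ with the subgraph it spans. It generates a copy of $A_T$ in $A$ \cite{vdL}, and the conjugates of these subgroups are called \emph{parabolic}.

\begin{theorem}[{\cite{CGGW} in spherical type, \cite[Corollary 1.2]{OAI} in general}]\label{thmIntersections}
The intersection of any family of parabolic subgroups of $A$ is parabolic.
\end{theorem}

We use two elementary facts about ranks. First, passing to a subgroup or an overgroup of bounded index preserves the property of having bounded rank. Second, suppose that a group acts without inversions on a connected graph, with $a$ orbits of vertices, $b$ orbits of edges, and vertex stabilisers of rank at most $c$. Then it has rank at most $ac+b$, being a quotient of the fundamental group of the quotient graph of groups.

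\begin{lemma}\label{lemProducts}
If each irreducible factor of $A$ has bounded fixed subgroups, then so does $A$.
\end{lemma}

\begin{proof}
An element $\gamma\in\widehat A$ permutes the factors. Thus $\Fix(\gamma)$ is a direct product with one term for each cycle of this permutation. For a cycle of length $r$ containing $A_T$, this term is isomorphic to $\Fix(\gamma^r|_{A_T})$, and $\gamma^r|_{A_T}\in\Aut_T(A_T)$.
\end{proof}

\subsection{Projections onto parabolic subgroups}

The next construction is an algebraic form of the retractions in \cite{GP,CP,BP}. Let $T\subseteq S$. For $w\in W$ and $s\in S$, let $w'$ be the shortest element of $W_Tw$, and put
$$\pi_T(w,s)=\begin{cases}w'sw'^{-1}&\text{if this element belongs to }T,\\ 1&\text{otherwise.}\end{cases}$$
In the second case $w's$ is the shortest element of its own coset, by Deodhar's lemma \cite[\S2.1]{GePf}. Hence $\pi_T(ws,s)=\pi_T(w,s)$ in both cases. We view $\pi_T(w,s)$ as an element of $A_T$, and extend the definition to words by the rules $\pi_T(w,s^{-1})=\pi_T(w,s)^{-1}$ and
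\begin{equation}\label{eqCocycle}
\pi_T(w,ab)=\pi_T(w,a)\,\pi_T(w\overline a,b).
\end{equation}

\begin{lemma}\label{lemProjection}
This defines a map $\pi_T\colon W\times A\to A_T$ with the following properties.
\begin{enumerate}
\item We have $\pi_T(uw,a)=\pi_T(w,a)$ for $u\in W_T$, and $\pi_T(1,a)=a$ for $a\in A_T$.
\item If $\psi\in\{\sigma,\sigma\iota\}$ and $\sigma(T)=T$, then $\pi_T(\sigma(w),\psi(a))=\psi(\pi_T(w,a))$.
\item Let $U\subseteq S$ and let $w_0$ be the shortest element of $W_Tw_0W_U$. Put $U_0=U\cap w_0^{-1}Tw_0$, and let $\tau\colon A_{U_0}\to A_T$ be induced by the injection $s\mapsto w_0sw_0^{-1}$ of $U_0$ into $T$. Then $\pi_T(w_0v,a)=\tau(\pi_{U_0}(v,a))$ for all $v\in W_U$ and $a\in A_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the level of words, (1) and (2) follow from the definition. It is enough to check (3) for a letter $s\in U$, and by (1) we may assume that $v$ is shortest in $W_{U_0}v$. For every such $v$, the element $w_0v$ is shortest in $W_Tw_0v$ \cite[\S2.1]{GePf}. If $vsv^{-1}\in U_0$, then both sides equal $\tau(vsv^{-1})$. Otherwise $vs$ is also shortest in its coset, hence so is $w_0vs$, and both sides are trivial.

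It remains to check that the two sides of the relation between $s$ and $t$ have the same image, for every $w$. By (1) and (3) with $U=\{s,t\}$, we need only consider $\pi_{U_0}(v,\cdot)$ with $v\in W_U$ and $U_0\subseteq U$. The cases $U_0=\emptyset$ and $U_0=U$ are clear. If $U_0=\{r\}$, the map counts crossings of the wall of $r$ in the Coxeter polygon of $W_U$, and each side of the relation crosses this wall once.
\end{proof}

\begin{lemma}\label{lemRestriction}
Suppose that $\gamma\in\widehat A$ normalises $gA_Tg^{-1}$. Then $g^{-1}\gamma g$ restricts to an element of $\Aut_T(A_T)$.
\end{lemma}

\begin{proof}
Write $g^{-1}\gamma g=a\psi$ and $U=\sigma(T)$, so that $aA_Ua^{-1}=A_T$. The shortest element $w_0$ of $W_T\overline a=\overline aW_U$ conjugates $U$ onto $T$. Its positive lift $a_0\in A$ does the same, because $w_0s=tw_0$ is an equality of reduced expressions. Now $x=aa_0^{-1}$ normalises $A_T$, and $\overline x\in W_T$. By \eqref{eqCocycle} and Lemma \ref{lemProjection}(1), the map $\pi_T(1,\cdot)$ is a homomorphism on the preimage of $W_T$ and is the identity on $A_T$. Hence $x$ acts on $A_T$ as conjugation by $\pi_T(1,x)$. Finally, $a_0\psi$ acts on $A_T$ as a graph automorphism, possibly composed with the inversion.
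\end{proof}

\subsection{Short loops}

We refer to \cite{BH} for $\CAT(\kappa)$ geometry. Our spaces are not locally compact, so we use the following version of Bowditch's theory \cite{Bow}.

\begin{theorem}[{Globalisation theorems, \cite[Chapter 9]{AKP}}]\label{thmAKP}
Let $L$ be a complete, locally $\CAT(1)$ length space.
\begin{enumerate}
\item For each $x\in L$ there are a complete $\CAT(1)$ length space $L'$, a point $x'\in L'$, and a locally distance-preserving map $(L',x')\to(L,x)$, such that every path from $x$ of length less than $\pi/2$ lifts uniquely to a path from $x'$.
\item If every loop of length less than $2\pi$ is null-homotopic through such loops, then $L$ is $\CAT(1)$.
\end{enumerate}
\end{theorem}

A \emph{filling of radius $r$} of a loop $c$ is a continuous map $S^1\times[0,1]\to L$ that is constant on $S^1\times\{0\}$, equals $c$ on $S^1\times\{1\}$, and sends each $\{t\}\times[0,1]$ to a path of length at most $r$.

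\begin{lemma}\label{lemFilling}
Let $L$ be as above, and let $c$ be a loop of length at most $\ell<2\pi$ that has a filling of radius less than $\pi/2$. Then $c$ has a filling of radius $\ell/4$, and is null-homotopic through loops of length at most $\ell$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thmAKP}(1) at the centre of the filling. The lifting property makes $L'\to L$ a local homeomorphism on the open ball of radius $\pi/2$ about $x'$. So the filling lifts, and $c$ lifts to a loop in $L'$. By Reshetnyak's majorisation theorem \cite[Chapter 9]{AKP}, the lift is the image of the boundary of a convex spherical region of perimeter at most $\ell$ under a $1$-Lipschitz map defined on that region. The region lies within distance $\ell/4$ of one of its points, and the radial contraction to this point gives both conclusions.
\end{proof}

\section{Metrics on the hyperplane complement}\label{secMetrics}

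In this section and the next, $W$ is finite and irreducible, and $n=|S|$. Our goal here is Proposition \ref{propFlow}, which compares the metrics for different values of the parameter.

\subsection{The Dunkl connection}

Let $V\cong\C^n$ be the complexified reflection representation, and let $M$ be the complement of its $N$ mirrors. Then $A=\pi_1(M/W)$ and $P=\pi_1(M)$ \cite{Bri}. The loop $t\mapsto e^{2\pi it}z$ represents the full twist $\Delta^2$. Let $\widehat W$ be the finite group generated by $W$, the diagram symmetries and complex conjugation. With a symmetric real base point, the diagram symmetries induce the graph automorphisms and conjugation induces $\iota$. So $\widehat A$ acts on the universal cover $\widetilde M$ by lifts of elements of $\widehat W$.

For each mirror choose a linear form $\alpha$ defining it, and let $p_\alpha$ be the orthogonal projection onto its normal line. By Schur's lemma, $\sum p_\alpha=\frac Nn\id$. The \emph{Dunkl connection} on $TM$ is
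$$\nabla^k=d-k\Omega,\qquad\text{where}\quad\Omega=\frac nN\sum_\alpha\frac{d\alpha}{\alpha}\,p_\alpha.$$
It is flat and torsion-free \cite[\S2]{CHL}. The Euler field $E(z)=z$ satisfies $\Omega_E=\id$ and $\nabla^kE=(1-k)\id$.

\begin{theorem}[{\cite[\S3]{CHL}}]\label{thmCHL}
Let $n\ge2$. There are $\varepsilon>0$ and $\nabla^k$-parallel Hermitian forms $h_k$ on $TM$, depending smoothly on $k\in(0,1+\varepsilon)$, such that $h_k$ is positive definite for $k<1$, and $h_1$ is positive semi-definite with kernel $\C E$.
\end{theorem}

Averaging preserves these properties, so we take $h_k$ to be $\widehat W$-invariant. For $n=1$ we only consider $k<1$, and take $h_k=|z|^{-2k}|dz|^2$.

\begin{notation}
We often omit $k$, and a dot denotes the derivative with respect to $k$. Hermitian forms are linear in the first variable. For a constant vector $v\in V$, the subscripts $v$ and $\bar v$ denote the holomorphic and antiholomorphic derivatives along $v$. We write $\ddb f$ for the Hermitian form $(v,w)\mapsto f_{v\bar w}$, and $Rf=\partial f(R)$ for a vector field $R$.
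\end{notation}

Since $\Omega_E=\id$, the matrix of $h$ satisfies $h(tz)=|t|^{-2k}h(z)$ for $t\in\C^*$. The function $q_k=h_k(E,E)/(1-k)$ is smooth across $k=1$, and satisfies $\partial q=h(\cdot,E)$. In particular $q_1$ is a non-negative constant. We put
$$G_k=\frac{q_k-q_1}{1-k},\qquad\text{and}\qquad F_k=\frac{q_k}{1-k}\quad\text{for }k<1.$$
Then $G_k$ is also smooth across $k=1$, with $\ddb G=h$ and $EG=q$. For $k<1$, the space $(M,h)$ is a flat Riemannian cone, $F$ is the squared distance to its apex, and $F-G$ is constant.

\subsection{Local structure}

Let $p\in V\setminus\{0\}$. Its stabiliser is a product $W_p=W_1\times\dots\times W_r$ of irreducible parabolic subgroups, and accordingly $V=V_0\oplus V_1\oplus\dots\oplus V_r$ with $p\in V_0$. If $W_j$ has rank $n_j$ and $N_j$ mirrors, we put
$$k_j=k\,\frac{N_j/n_j}{N/n}.$$
The Coxeter number $2N_j/n_j$ of $W_j$ is smaller than that of $W$. So after decreasing $\varepsilon$, we always have $0<k_j<1$. The following local product structure is due to \cite{CHL}. We include a proof because we need its dependence on $k$.

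\begin{lemma}\label{lemCoordinates}
There are $W_p$-equivariant holomorphic coordinates $(u,w_1,\dots,w_r)\in\bigoplus V_j$, centred at $p$ and tangent to the identity, in which $\nabla^k$ is the product of the trivial connection on $V_0$ and the Dunkl connections $\nabla^{k_j}$ of the $W_j$. They depend smoothly on $k$.
\end{lemma}

\begin{proof}
Let $\nabla'=d-\Omega'$ be this product connection, written in linear coordinates $z$ centred at $p$. Then $\nabla=\nabla'-\beta$, with $\beta$ holomorphic near $p$. Let $e_0$ be the Euler field of these coordinates. The endomorphism $\Lambda=\Omega'_{e_0}$ is $0$ on $V_0$ and $k_j$ on $V_j$. Hence $m-\Lambda$ and $m-\operatorname{ad}\Lambda$ are invertible for every integer $m\ge1$.

The equation $e_0U=[\Lambda,U]+\beta_{e_0}U$ with $U(0)=\id$ therefore has a unique power series solution, which converges by the method of majorants. The $1$-form $\Xi=\nabla\circ U-U\circ\nabla'$ is covariantly closed and vanishes on $e_0$. By Cartan's formula, $\mathcal L_{e_0}\Xi=[\Lambda,\Xi]+\beta_{e_0}\Xi$. The homogeneous components of $\Xi$ have weight at least $1$, and considering the lowest one gives $\Xi=0$.

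As $\nabla$ is torsion-free, the $V$-valued form $\vartheta=(1-\Lambda)U^{-1}dz$ is $\nabla'$-closed. Let $\vartheta_m$ be its component of weight $m\ge1$. By Cartan's formula again, $f=\sum_m(m-\Lambda)^{-1}\vartheta_m(e_0)$ satisfies $\nabla'f=\vartheta$. So the holomorphic vector field $e=Uf$ has linear part $e_0$, and $\nabla e=U(1-\Lambda)U^{-1}$ is parallel. The latter means that the flow of $e$ preserves $\nabla$.

By Poincar\'e's linearisation theorem, there are unique coordinates tangent to the identity in which $e=e_0$. By uniqueness every step is equivariant, and every step is analytic in $k$. In the new coordinates $\nabla$ is invariant under dilations, and its rescalings at the origin converge to $\nabla'$. Thus $\nabla=\nabla'$.
\end{proof}

We call these coordinates \emph{adapted}. Being equivariant, they preserve the mirrors through $p$.

\begin{lemma}\label{lemLocal}
After decreasing $\varepsilon$, the following hold.
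\begin{enumerate}
\item The function $q_k$ extends to a positive function on $V\setminus\{0\}$, continuous in $(k,z)$. For $k>1$, the form $h_k$ has signature $(n-1,1)$.
\item In adapted coordinates, $h$ is the orthogonal sum of a constant form $h^0$ on $V_0$ and positive multiples $c_j$ of the forms $h_{k_j}$ of the groups $W_j$. Moreover
\begin{equation}\label{eqG}
G=G(p)+2\Re\lambda(u)+h^0(u,u)+\sum_{j=1}^rf_j(w_j).
\end{equation}
Here $f_j$ is $c_j$ times the function $F_{k_j}$ of $W_j$, and $\lambda$ is a linear form with $h^0(\cdot,p)=(1-k)\lambda$ and $\lambda(p)=q(p)$. All these data are smooth in $k$, and $h^0$ is positive definite on $\ker\lambda$.
\item For $k<1$ we have $|\partial F(v)|\le C\,F\max_\alpha|\alpha(v)/\alpha(z)|$ at every $z\in M$, with $C$ locally uniform in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. When $n=1$, the assertions about $F=|z|^{2-2k}/(1-k)^2$ are clear, and these are all we use. Let $n\ge2$.

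The holonomy of the scalar circle in $V_j$ is $e^{2\pi ik_j}\ne1$ on $V_j$, and is trivial on the other summands. So $h$ is an orthogonal sum of parallel forms on the factors. The form on the $j$-th factor differs from $h_{k_j}$ by a parallel endomorphism, which is holomorphic off the mirrors, invariant under dilations, and $W_j$-equivariant. By the same splitting, this endomorphism is constant in adapted coordinates at a generic point of a mirror. So it extends holomorphically to $V_j$, is constant, and is a scalar $c_j$ by Schur's lemma.

The identity $\nabla E=(1-k)\id$ and the value of $E$ at $p$ show that, in adapted coordinates,
\begin{equation}\label{eqE}
E=\Big(p+(1-k)u,\ \tfrac{1-k}{1-k_1}w_1,\ \dots,\ \tfrac{1-k}{1-k_r}w_r\Big).
\end{equation}
Computing $h(E,E)$ gives \eqref{eqG} for $k\neq1$. The formula extends smoothly to $k=1$, because $G$ and $h$ do so on $M$. By induction the $f_j$ are continuous, so $G$ is continuous on $V\setminus\{0\}$.

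Suppose that $q_1=0$. Then $EG_1=0$, so $G_1$ is a continuous function on $\PV$. It is plurisubharmonic off the mirrors, hence everywhere, and so it is constant. This contradicts $h_1\ne0$. Thus $q_1>0$, and $q=q_1+(1-k)G$ is positive for $k$ near $1$, by compactness and homogeneity. For $k<1$ we have $q(p)=h^0(p,p)/(1-k)>0$.

For $k$ slightly larger than $1$, the form $h$ is negative on $E$, and by continuity it is positive on some hyperplane. This proves (1). If $k\ge1$, the vector $p\in V_0$ accounts for the only non-positive direction, which gives the remaining signs in (2).

By homogeneity, it suffices to prove (3) near a point $p\neq0$. There $F$ is bounded below, and $|v|\le C\max_\alpha|\alpha(v)/\alpha(z)|$. For a mirror $\alpha$ of $W_j$, the function $\alpha(w_j)$ is a unit multiple of $\alpha(z)$. The bound now follows from \eqref{eqG} and the induction hypothesis.
\end{proof}

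\subsection{An inequality for the potential}

For the rest of Section \ref{secMetrics} we assume that $n\ge2$. The next inequality is the key to the construction. Its first step resembles the area theorem for univalent functions. The local system used there is the one underlying Katz's middle convolution \cite{Kat}, and the sign comes from the kind of Hodge-theoretic count made in \cite{DM}.

\begin{pro}\label{propInequality}
Let $0<k<1$. At every point of $M$ and for every $v\in V$,
$$|F_{vv}|\le\frac k{1-k}\,F_{v\bar v}.$$
\end{pro}

\begin{proof}
By continuity, we may assume that $v\in M$ and that the line $z+tv$ meets the mirrors at distinct points $t_\alpha\in\C$. We restrict everything to this line, and put $\rho=h(v,v)=F_{t\bar t}$.

Let $\kappa=kn/N<1$. By Lemma \ref{lemLocal}, near $t_\alpha$ the function $F$ is the sum of a smooth function and $c|w|^{2-2\kappa}$, where $w$ is a local coordinate and $c>0$. So $F\in W^{2,1}_{\mathrm{loc}}(\C)$, and $\rho\to+\infty$ at $t_\alpha$. The same lemma shows that the matrix $h$ is bounded below near $t_\alpha$. By homogeneity, $h\asymp|t|^{-2k}$ and $F_{tt}\to0$ as $t\to\infty$.
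\medskip

\noindent\underline{Claim:} For every $t_0$ distinct from the $t_\alpha$,
$$\lim_{\epsilon\to0}\int_{|t|>\epsilon}\big(\rho(t_0+t)-\rho(t_0)\big)\,|t|^{2k-4}\,dA(t)\le0.$$

\noindent\underline{Proof of the Claim:} We may take $t_0=0$. On $\C\setminus\{0,t_\alpha\}$, give the trivial bundle with fibre $V$ the metric $|t|^{2k-2}h$ and the flat unitary connection $D=\nabla+(k-1)\,dt/t$. On square-integrable $1$-forms with values in this bundle, consider the continuous Hermitian form
$$I(\xi,\xi)=\|\xi^{1,0}\|^2-\|\xi^{0,1}\|^2=\frac i2\int\langle\xi\wedge\xi\rangle.$$
By Stokes' theorem, $I(\xi,Dg)=0$ if $\xi$ is closed and $g$ is a smooth section with compact support.

The form $\omega=v\,dt/t$ is closed. Its squared norm is $\rho|t|^{2k-4}$, which is integrable away from $0$. Near $0$, write $v=\sum_{j\ge0}a_jt^j$ in a $\nabla$-parallel, $h$-orthonormal frame. Then $|a_0|^2=\rho(0)$, and $\omega=Df$ for $f=\sum a_jt^j/(j+k-1)$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. The form $\xi=\omega-D(\chi f)$ is closed and square-integrable. For small $\epsilon$, Stokes' theorem gives
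$$I(\xi,\xi)=\int_{|t|>\epsilon}\rho\,|t|^{2k-4}\,dA+\pi\sum_{j\ge0}\frac{|a_j|^2\,\epsilon^{2(j+k-1)}}{j+k-1}.$$
The term $j=0$ equals $-\rho(0)\int_{|t|>\epsilon}|t|^{2k-4}dA$, and the others tend to $0$. So the limit in the Claim is $I(\xi,\xi)$.

Let $\xi'$ be the projection of $\xi$ onto the $L^2$-orthogonal complement of the forms $Dg$ above. Then $I(\xi',\xi')=I(\xi,\xi)$, and $\xi'$ is orthogonal to every $Dg$ for both pairings. By Weyl's lemma its $(1,0)$-part is holomorphic, say $y(t)\,dt$. We have $\int|t|^{2k-2}h(y,y)\,dA<\infty$. The weight is bounded below near $0$ and near each $t_\alpha$, so $y$ is entire. At infinity the weight is comparable to $|t|^{-2}$, so $y=0$. Hence $I(\xi',\xi')\le0$, which proves the Claim.
\medskip

The Claim says that $(-\triangle)^{1-k}\rho\ge0$ away from the $t_\alpha$, where $\triangle$ is the Laplacian. Let $\chi_m$ be a smooth concave non-decreasing function that is the identity on $[0,m]$ and is constant on $[m+1,\infty)$. Then $\rho_m=\chi_m\circ\rho$ is smooth and positive on $\C$, and tends to $0$ at infinity. It satisfies $(-\triangle)^{1-k}\rho_m\ge0$ everywhere: by concavity away from the $t_\alpha$, and at the $t_\alpha$ because these points are maxima. By the Riesz decomposition theorem for fractional superharmonic functions \cite[Chapter I, \S6]{Lan}, there is a positive measure $\nu_m$ with
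$$\rho_m(t)=\int|t-s|^{-2k}\,d\nu_m(s).$$
Define
$$J_m(t)=-\frac k{1-k}\int\frac{\bar t-\bar s}{t-s}\,|t-s|^{-2k}\,d\nu_m(s).$$
Then $\partial_{\bar t}J_m=\partial_t\rho_m$ as distributions, and $|J_m|\le\frac k{1-k}\rho_m\le\frac k{1-k}\rho$. A subsequence converges weakly in $L^1_{\mathrm{loc}}$ to a function $J$ with $|J|\le\frac k{1-k}\rho$ and $\partial_{\bar t}J=\partial_t\rho=\partial_{\bar t}F_{tt}$. The difference $F_{tt}-J$ is entire and tends to $0$ at infinity, so $F_{tt}=J$.
\end{proof}

\subsection{A contracting flow}

We normalise $h$ so that $q_1=1$, and set
$$K_k=\frac{\log q_k}{1-k},\qquad b_k=\ddb K_k=\frac{h}{q}-(1-k)|\partial K|^2,\qquad\eta_k=\Im\partial K_k.$$
These are smooth across $k=1$, and $K(tz)=K(z)+\log|t|^2$. By Lemma \ref{lemLocal}, $h$ is positive definite on $\ker\partial K$. So $b_k$ is a K\"ahler metric on $B=M/\C^*$, the form $\eta_k$ is a connection on the circle bundle $\Sigma=M/\R_{>0}$ over $B$, and $\dot K$ is a function on $B$. For $k<1$ we identify $\Sigma$ with the link $\{F=1\}$ of the cone $(M,h)$. Its Riemannian metric is
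\begin{equation}\label{eqLink}
g_k=(1-k)\,b_k+(1-k)^2\,\eta_k^2.
\end{equation}
Following Moser's method \cite{Mos}, we define a $k$-dependent vector field $Z$ on $B$ by
$$b(\cdot,Z)=-\tfrac12\,\partial\dot K,\qquad\text{that is,}\qquad Z=-\tfrac14\operatorname{grad}_b\dot K,$$
and we lift it to $\Sigma$ so that $\eta(Z)=0$.

\begin{lemma}\label{lemComplete}
Every trajectory of $Z$ is defined for all $k\in(0,1]$.
\end{lemma}

\begin{proof}
Otherwise, some trajectory in $B$ accumulates at a point $[p]$ of a mirror as $k$ tends to some $k_*\in(0,1]$. Take adapted coordinates at $p$. Let $u'$ be the projection of $u$ to $\ker\lambda$ along $p$, and let $f_0=h^0(u',u')$. Let $R_0$ be the vector field $u'$ on $V_0$, and for $j\ge1$ let $R_j$ be the vector field $w_j/(1-k_j)$ on $V_j$.

By \eqref{eqG} and \eqref{eqE}, these fields commute with $E$ and satisfy $R_jG=f_j$. So $\mu_j=R_jK=f_j/q$ is a non-negative function defined near $[p]$ in $\PV$, and $\mu_0+\dots+\mu_r$ vanishes only at $[p]$. As $\mu_j$ is real and $R_j$ is holomorphic, we have $d\mu_j(Z)=2\Re b(R_j,Z)=-\Re(R_j\dot K)$. Along the trajectory we therefore have
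$$\frac{d\mu_j}{dk}=\Re(\dot R_jK)=\frac{\Re(\dot R_jG)}q.$$

The field $\dot R_j$ is holomorphic and $W_p$-equivariant, hence tangent to the mirrors. Let $y_0,\dots,y_r$ be its components in adapted coordinates. For each mirror $\alpha$ of $W_i$, the ratio $\alpha(y_i)/\alpha(w_i)$ is holomorphic, and Lemma \ref{lemLocal} gives
$$|\dot R_jG|\le C|y_0|+C\sum_{i=1}^rf_i\,\max_\alpha\left|\frac{\alpha(y_i)}{\alpha(w_i)}\right|.$$
In particular every $d\mu_j/dk$ is bounded. So the trajectory stays near $[p]$ as $k\to k_*$, and converges to $[p]$.

The field $\dot R_1$ vanishes on the fixed set $\{w_1=0\}$ of $W_1$, which does not depend on $k$. For this field, $y_0$ and the ratios with $i\ne1$ are $W_1$-invariant and vanish on $\{w_1=0\}$. They are therefore $O(|w_1|^2)$, and hence $O(f_1)$, since $f_1\asymp|w_1|^{2-2k_1}$. Thus $|d\mu_1/dk|\le C\mu_1$, and $\mu_1$ cannot tend to $0$. This is a contradiction.
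\end{proof}

\begin{pro}\label{propFlow}
Let $\Phi\colon\Sigma\to\Sigma$ be the flow of $Z$ from time $k_0$ to time $k$, where $0<k_0\le k<1$. Then
$$\Big(\frac{1-k}{1-k_0}\Big)^2g_{k_0}\le\Phi^*g_k\le g_{k_0}.$$
Moreover, $\Phi^*g_k\to0$ uniformly on compact subsets of $\Sigma$ as $k\to1$.
\end{pro}

\begin{proof}
We have $d\eta(Z,v)=2\Im b(v,Z)=-\dot\eta(v)$ and $\eta(Z)=0$. Hence $\Phi^*\eta_k=\eta_{k_0}$.

Now represent a tangent vector to $B$ by a vector $v$ at $z\in M$ with $K_v=0$. In flat coordinates on $M$, the metric $(1-k)b$ is the Fubini--Study metric. The straight line with direction $v$ projects to a curve whose acceleration vanishes at $[z]$. So the Hessian of $\dot K$ on $B$ in the direction $v$ can be computed with $\nabla$, and it equals $2\dot K_{v\bar v}+2\Re\big(\dot K_{vv}+k\,\partial\dot K(\Omega_vv)\big)$. Therefore
\begin{equation}\label{eqVariation}
(\dot b+\mathcal L_Zb)(v,v)=-\Re\big(\dot K_{vv}+k\,\partial\dot K(\Omega_vv)\big).
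\end{equation}
Since $F$ is a Hermitian form in flat coordinates, we have $F_{vv}+k\,\partial F(\Omega_vv)=0$ for every $v$. Substituting $F=e^{(1-k)K}/(1-k)$ gives
$$K_{vv}+(1-k)K_v^2+k\,\partial K(\Omega_vv)=0.$$
We differentiate this identity in $k$, with $z$ and $v$ fixed, and then use $K_v=0$. This yields
$$\dot K_{vv}+k\,\partial\dot K(\Omega_vv)=-\partial K(\Omega_vv)=K_{vv}/k.$$
When $K_v=0$ we also have $K_{vv}/K_{v\bar v}=F_{vv}/F_{v\bar v}$. By Proposition \ref{propInequality}, the absolute value of \eqref{eqVariation} is thus at most $b(v,v)/(1-k)$. Integrating in $k$, we obtain
$$\frac{1-k}{1-k_0}\,b_{k_0}\le\Phi^*b_k\le\frac{1-k_0}{1-k}\,b_{k_0},$$
and \eqref{eqLink} gives the two inequalities. By Lemma \ref{lemComplete} the flow extends to $k=1$, so $\Phi^*b_k$ stays bounded on compact sets. The last assertion now follows from \eqref{eqLink}.
\end{proof}

\section{A CAT(\texorpdfstring{$-1$}{-1}) space}\label{secSpace}

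For $0<k<1$, let $X_k(W)$ be the metric completion of $(\widetilde M,h_k)$. It is the Euclidean cone over the completion $L_k$ of the universal cover $(\widetilde\Sigma,g_k)$. When $n\geq2$ we also fix some $k\in(1,1+\varepsilon)$, and let $Y$ be the completion of the universal cover of $(B,(k-1)b_k)$. We first show that $X_k(W)$ is $\CAT(0)$, and then that $Y$ is $\CAT(-1)$.

\subsection{The flat cones}\label{secCones}

We begin with a local description of these completions. By a \emph{model cone} we mean a product $\C^d\times\prod_jX_{k_j}(W_j)$, where the $W_j$ are finite and irreducible and $0<k_j<1$.

Let $p\in V\setminus\{0\}$, and let $M_p$ be the complement in $V$ of the mirrors through $p$. Let $O$ be a small ball about $p$ in adapted coordinates. The inclusion $O\cap M\to M_p$ is a homotopy equivalence, and it factors through $M$. So $\pi_1(O\cap M)$ injects into $P$. Its image meets $\langle\Delta^2\rangle$ trivially, because $\Delta^2$ also winds around the mirrors that miss $p$. Consequently, each component of the preimage of $O\cap M$ in $\widetilde M$ is a universal cover of $O\cap M$. The same holds for the corresponding neighbourhoods in $\Sigma$ and in $B$.

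Finitely many of these neighbourhoods, shrunk by half, cover the unit sphere of $V$, and likewise $\PV$. So every Cauchy sequence eventually stays in one component, and the completions are obtained by completing these components. Lemma \ref{lemLocal}(2) now gives the following.
\begin{itemize}
\item Near a point above $p$, the space $L_k$ is isometric to an open subset of the link of the model cone $V_0\times\prod X_{k_j}(W_j)$.
\item Near a point above $[p]$, the space $Y$ is a neighbourhood of the apex of the model cone $\ker\lambda\times\prod X_{k_j}(W_j)$, with the length metric defined by
\begin{equation}\label{eqBall}
-\ddb\log(1-|w|^2).
\end{equation}
Here $|w|$ is the distance to the apex in the flat metric. Indeed, $(k-1)b=-\ddb\log q$, and on the slice $\lambda(u)=0$ we have $q=q(p)(1-|w|^2)$ after rescaling the cone.
\end{itemize}

\begin{theorem}\label{thmCones}
For every finite irreducible $W$ and every $0<k<1$, the space $X_k(W)$ is $\CAT(0)$.
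\end{theorem}

\begin{proof}
By Berestovskii's theorem \cite[II.3.14]{BH}, we must show that $L_k$ is $\CAT(1)$. If $n=1$ then $L_k$ is a line. Let $n\ge2$. By induction and the description above, $L_k$ is locally $\CAT(1)$ for every $k\in(0,1)$. By Proposition \ref{propFlow}, the flow lifts and extends to bi-Lipschitz homeomorphisms between the spaces $L_k$.

Fix $k_0\in(0,1)$ and $0<\ell<2\pi$. Let $c$ be a piecewise smooth loop in $\widetilde\Sigma$ of $g_{k_0}$-length at most $\ell$, and let $c_k$ be its image under the flow. For all $k\in[k_0,1)$, the loop $c_k$ has length at most $\ell$ in $L_k$. Call $k$ \emph{good} if $c_k$ has a filling of radius $\ell/4$ in $L_k$.

As $\widetilde\Sigma$ is simply connected, $c$ bounds a Lipschitz disc in $\widetilde\Sigma$. By the last part of Proposition \ref{propFlow}, the image of this disc is a filling of radius less than $\pi/2$ when $k$ is close to $1$. Such $k$ are good by Lemma \ref{lemFilling}.

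Suppose that $k$ is good, and that $k'\in[k_0,k]$ satisfies $(1-k')/(1-k)<2\pi/\ell$. The backward flow from $L_k$ to $L_{k'}$ is $\frac{1-k'}{1-k}$-Lipschitz, so $c_{k'}$ has a filling of radius less than $\pi/2$. By Lemma \ref{lemFilling}, $k'$ is good. After finitely many such steps we find that $k_0$ is good.

Finally, any loop in $L_{k_0}$ of length less than $\ell$ is a uniform limit of piecewise smooth loops in $\widetilde\Sigma$ of length at most $\ell$. Join it to a close approximation by short geodesics, and use the filling just constructed. This gives a filling of radius less than $\pi/2$. Lemma \ref{lemFilling} and Theorem \ref{thmAKP}(2) now show that $L_{k_0}$ is $\CAT(1)$.
\end{proof}

\subsection{Negative curvature}

Every model cone is $\CAT(0)$ by Theorem \ref{thmCones}. To pass to the metric \eqref{eqBall}, we imitate the projective model of complex hyperbolic space.

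\begin{lemma}\label{lemBall}
Let $C$ be a model cone. The ball $O=\{|w|<1/10\}$, with the length metric $d$ defined by \eqref{eqBall}, is $\CAT(-1)$.
\end{lemma}

\begin{proof}
Let $d_C$ be the flat metric. Multiplication by $e^{i\theta}$ in flat coordinates defines an isometric action of $\theta\in\R$ on $C$. Put $\langle x,x'\rangle=\frac12(|x|^2+|x'|^2-d_C(x,x')^2)$, and let $x+x'$ denote twice the midpoint of $x$ and $x'$. The function $-\langle\cdot,x'\rangle$ is $|x'|$ times a Busemann function. So it is convex, positively homogeneous and $|x'|$-Lipschitz. Also $|x+x'|^2=|x|^2+|x'|^2+2\langle x,x'\rangle$.

On $\C\times C$ define $\mathcal B((\zeta,x),(\zeta',x'))=\Re(\zeta\bar\zeta')-\langle x,x'\rangle$. This is subadditive in each variable. For $|w|<1$ put $\hat w=(1,w)/\sqrt{1-|w|^2}$, and define $\delta\geq0$ on $O\times O$ by
$$\cosh\delta(w,w')=\max_{|\theta|\le1}\mathcal B(\hat w,e^{i\theta}\hat w').$$
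A maximising $\theta$ has $\cos\theta\ge1-2|w||w'|$, so $|\theta|<1/4$. Taking $\theta=0$ gives
\begin{equation}\label{eqLower}
\cosh\delta(w,w')\ge1+\tfrac12d_C(w,w')^2.
\end{equation}
We also have $\mathcal B(\hat w,e^{i\theta}\hat w)\le\cos\theta$, so $\delta(w,w)=0$.
\medskip

\noindent\underline{Step 1: midpoints.} Let $\theta$ be maximising for $w,w'$, and let $\delta_0=\delta(w,w')$. The element $a=\hat w+e^{i\theta}\hat w'$ has $\mathcal B(a,a)=2+2\cosh\delta_0$. So $a=2\cosh(\delta_0/2)\,e^{i\theta'}\hat m$ for some $m\in C$ and some $\theta'$ between $0$ and $\theta$. Comparing first coordinates gives $|m|\le\max(|w|,|w'|)$. For every $z\in O$, subadditivity gives
\begin{equation}\label{eqMidpoint}
2\cosh(\delta_0/2)\cosh\delta(z,m)\le\cosh\delta(z,w)+\cosh\delta(z,w').
\end{equation}
In particular, $\delta(w,m)$ and $\delta(w',m)$ are at most $\delta_0/2$.
\medskip

\noindent\underline{Step 2: $\delta\le d$.} Fix $w'$, and let $f=\cosh\delta(\cdot,w')$. This function is locally Lipschitz. Let $w$ be a non-singular point at which $f$ is differentiable, with maximising angle $\theta$. In flat coordinates near $\hat w$, write $[\cdot,\cdot]$ for the Hermitian form $|\zeta|^2-|x|^2$. The convex homogeneous function $\mathcal B(\cdot,e^{i\theta}\hat w')$ has a supporting linear function $\Re[\cdot,\beta]$ at $\hat w$, and the Lipschitz bound gives $[\beta,\beta]\ge1$.

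Since $\theta$ is maximising, $[\hat w,\beta]$ is real. Varying $\theta$, we get $f(z)\ge|[\hat z,\beta]|$ for $z$ near $w$, with equality at $w$. The right-hand side is $\sqrt{[\beta,\beta]}$ times the hyperbolic cosine of a distance function in complex hyperbolic space. Hence $|\operatorname{grad}f|^2\le f^2-1$ at $w$. So $\delta(\cdot,w')$ is $1$-Lipschitz for $d$, and $\delta\le d$.
\medskip

\noindent\underline{Step 3: $d\le\delta$.} Let $\epsilon>0$. We first check that each $w_0\in O$ has a neighbourhood on which $d\le(1+\epsilon)\delta$. At the apex this follows from \eqref{eqLower}, since $d/d_C$ tends to $1$ there. Now let $w_0$ be another point. By Lemma \ref{lemLocal}, a neighbourhood of $w_0$ is isometric to a neighbourhood of $(|w_0|,\text{apex})$ in $\C\times C'$, for some model cone $C'$, compatibly with the norm and with small rotations. For points near $w_0$ the maximising angle is near $0$, so $\delta$ can be computed in this chart. The group $U(1,1)$ acts on the first two coordinates of $\C\times\C\times C'$, preserving $\mathcal B$ and \eqref{eqBall}. It moves $w_0$ to the apex, and the local inequality follows.

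Now take $w,w'\in O$ and repeat Step 1. At stage $j$ we obtain a chain of $2^j$ steps from $w$ to $w'$, each of $\delta$-length at most $2^{-j}\delta(w,w')$. By \eqref{eqLower}, all these points lie on one continuous path in $O$. By compactness, for large $j$ the local inequality applies to every step. Thus $d(w,w')\le(1+\epsilon)\delta(w,w')$.
\medskip

We have shown that $d=\delta$. The path of Step 3 is then a geodesic, and \eqref{eqMidpoint} is the $\CAT(-1)$ comparison inequality for midpoints.
\end{proof}

The following statement contains Theorem \ref{thmIntroSpace}.

\begin{theorem}\label{thmSpace}
Let $n\ge2$. The space $Y$ is complete and $\CAT(-1)$, and $\widehat A$ acts on it by isometries with discrete orbits. There is an equivariant map $Y\to\PV$ that identifies $Y/P$ with $\PV$. To each $y\in Y$ one can attach, equivariantly, a proper parabolic subgroup $Q_y$ such that, with $P_y=P\cap Q_y$:
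\begin{enumerate}
\item $\Stab_P(y)=\langle\Delta^2\rangle\times P_y$;
\item $Q_{y'}\le Q_y$ for all $y'$ close to $y$;
\item if $y$ lies above $[p]$, then $P\to\pi_1(M_p)$ restricts to an isomorphism on $P_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lemBall}, $Y$ is locally $\CAT(-1)$. Every loop in $Y$ is homotopic to a nearby loop in the universal cover of $B$, so $Y$ is simply connected. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, it is $\CAT(-1)$. The metric $b_k$ is $\widehat W$-invariant, so $\widehat A$ acts by isometries.

By Section \ref{secCones}, the points above $[p]$ correspond to the components of the preimage of a small neighbourhood of $[p]$. They form one discrete $P$-orbit. As $P$ has finite index in $\widehat A$, all $\widehat A$-orbits are discrete. We let $Q_y$ be the conjugate of the local group $\pi_1((O\cap M)/W_p)\le A$ that is determined by $y$. Such local groups are parabolic subgroups, as one sees by moving $p$ to a real point of its stratum (see \cite{GMM}). This one is proper because $W_p\ne W$. Properties (1)--(3) follow from Section \ref{secCones} and the equality $\pi_1(B)=P/\langle\Delta^2\rangle$.
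\end{proof}

\section{Fixed subgroups in spherical type}\label{secSpherical}

In this section we prove the spherical case of the main theorem.

\begin{theorem}\label{thmSpherical}
Every spherical Artin group has bounded fixed subgroups.
\end{theorem}

We argue by induction on $|S|$. The case $|S|\le1$ is trivial, and by Lemma \ref{lemProducts} we may assume that $A$ is irreducible. Throughout the section, \emph{bounded} means bounded in terms of $\Gamma$ alone.

Let $\gamma\in\widehat A$ and $H=\Fix(\gamma)\cap P$. This subgroup has index at most $|W|$ in $\Fix(\gamma)$, so it is enough to bound its rank. By Lemma \ref{lemRestriction} and the induction hypothesis, $H\cap Q$ has bounded rank for every proper parabolic subgroup $Q$ normalised by $\gamma$. Note also that $\gamma(\Delta^2)=\Delta^{\pm2}$.

For $y\in Y$, choose $r(y)>0$, constant on $P$-orbits, such that every element of $\widehat A$ that moves $y$ moves it by more than $4r(y)$. As $Y/P$ is compact, there is a union $\mathcal Y_1$ of finitely many $P$-orbits such that the open balls of radius $r(y)$ about the points $y\in\mathcal Y_1$ cover $Y$. Let $r_0$ be the least of these radii. Similarly, there is a union $\mathcal Y_2$ of finitely many $P$-orbits such that the open balls of radius $\min(r(x),r_0)$ about the points $x\in\mathcal Y_2$ cover $Y$. These choices do not depend on $\gamma$.

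If $\gamma$ moves some point by less than $2r_0$, then it fixes the centre of any ball of the first cover containing that point. Otherwise $\gamma$ has positive translation length, and so it has a unique axis in the complete $\CAT(-1)$ space $Y$. We treat the two cases in turn.

\subsection{Automorphisms acting elliptically}

Suppose that the fixed set $Y^\gamma$ is non-empty. The next lemma is what makes the bound uniform.

\begin{lemma}\label{lemTwoOrbits}
Each $P$-orbit in $Y$ meets $Y^\gamma$ in at most two $H$-orbits.
\end{lemma}

\begin{proof}
Let $y\in Y^\gamma$ lie above $[p]$, and let $N_p$ be the kernel of $P\to\pi_1(M_p)$. It is normalised by $\gamma$, because $\gamma$ covers a symmetry of $M_p$. By Theorem \ref{thmSpace}, we have $P=N_p\rtimes P_y$, and $N_p\cap\Stab_P(y)$ is generated by the unique element $\zeta$ of $N_p\cap\Delta^2P_y$. Let $\chi\colon P\to\Z$ be the total winding number around the mirrors that miss $p$. Then $\chi(\zeta)>0$. If $\gamma(\Delta^2)=\Delta^{2e}$, where $e=\pm1$, then $\gamma(\zeta)=\zeta^e$ and $\chi\circ\gamma=e\chi$.

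A point of the orbit of $y$ has the form $xy$ with $x\in N_p$. If it is fixed by $\gamma$, then $x^{-1}\gamma(x)=\zeta^j$ for some $j$. When $e=1$, applying $\chi$ gives $j=0$. When $e=-1$, replacing $x$ by $x\zeta^i$ changes $j$ to $j-2i$, so we can take $j\in\{0,1\}$. Finally, if $x_1$ and $x_2$ give the same $j$, then $x_2x_1^{-1}\in H$.
\end{proof}

\begin{pro}\label{propElliptic}
If $\gamma$ fixes a point of $Y$, then $H$ has bounded rank.
\end{pro}

\begin{proof}
Form a bipartite graph on the disjoint union of $\mathcal Y_1\cap Y^\gamma$ and $\mathcal Y_2\cap Y^\gamma$, joining $y\in\mathcal Y_1$ to $x\in\mathcal Y_2$ when $d(x,y)<2r(y)$. The group $H$ acts on this graph without inversions.

If a ball of either cover meets $Y^\gamma$, then its centre is fixed by $\gamma$. Suppose that two balls of the first cover share a point of $Y^\gamma$. Then both of their centres are adjacent to the centre of any ball of the second cover containing that point. As $Y^\gamma$ is convex, the vertices from $\mathcal Y_1$ all lie in one component. Every vertex from $\mathcal Y_2$ is adjacent to one of them, so the graph is connected.

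By Lemma \ref{lemTwoOrbits}, the number of $H$-orbits of vertices is bounded. A vertex from $\mathcal Y_2$ has at most one neighbour in each $P$-orbit of $\mathcal Y_1$, so the number of orbits of edges is bounded too. For a vertex $y$, the element $\gamma$ normalises $Q_y$. Hence $\Stab_H(y)=(H\cap\langle\Delta^2\rangle)\times(H\cap Q_y)$, which has bounded rank. The proposition follows.
\end{proof}

\subsection{Automorphisms acting hyperbolically}

\begin{pro}\label{propHyperbolic}
If $\gamma$ has an axis $l$ in $Y$, then $H$ has bounded rank.
\end{pro}

\begin{proof}
The group $H$ commutes with $\gamma$, so it acts on $l$ by translations. Orbits are discrete, so the quotient of $H$ by the kernel $H_0$ of this action is cyclic. The subgroup $Q=\bigcap_{y\in l}Q_y$ is normalised by $\gamma$, and it is a proper parabolic subgroup by the spherical case of Theorem \ref{thmIntersections}.

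Let $x\in H_0$. For each $y\in l$ there is a unique integer $j(y)$ with $x\in\Delta^{2j(y)}P_y$. By Theorem \ref{thmSpace}(2), the function $j$ is locally constant, and hence constant. So $H_0=(H\cap\langle\Delta^2\rangle)\times(H\cap Q)$, which has bounded rank.
\end{proof}

Propositions \ref{propElliptic} and \ref{propHyperbolic} complete the proof of Theorem \ref{thmSpherical}.

\section{Reduction to cliques}\label{secCliques}

In this section $A$ is an arbitrary Artin group. The pure subgroup may now have infinite index, so we need a replacement for Lemma \ref{lemTwoOrbits}. The group $\widehat A$ acts on cosets of standard parabolic subgroups by
$$a\psi\cdot xA_T=a\psi(x)A_{\sigma(T)}.$$

\begin{pro}\label{propFusion}
Let $\gamma\in\widehat A$ and $T\subseteq S$. The cosets $xA_T$ fixed by $\gamma$ form at most $|T|!$ orbits under $\Fix(\gamma)$.
\end{pro}

\begin{proof}
Write $\gamma=a\psi$. The coset $xA_T$ is fixed exactly when $\sigma(T)=T$ and $x^{-1}\gamma x\in A_T\psi$. Two fixed cosets lie in the same orbit if the corresponding elements of $A_T\psi$ are conjugate under $A_T$. So it suffices to count these conjugacy classes, and we may assume that there is at least one.

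Choose a $\sigma$-invariant set $U\subseteq S$ of least cardinality such that $\gamma$ is conjugate under $A$ into $A_U\psi$. After conjugating, we may assume that $a\in A_U$. Suppose that $a'=x^{-1}a\psi(x)\in A_T$. Put $w=\overline x^{-1}$ and $b=\pi_T(1,x^{-1})\in A_T$. We have $w\overline a=\overline{a'}\sigma(w)$, and $\pi_T(w,x)=b^{-1}$ by \eqref{eqCocycle}. So Lemma \ref{lemProjection} gives
$$a'=\pi_T(1,a')=b\,\pi_T(w,a)\,\pi_T(\sigma(w),\psi(x))=b\,\pi_T(w,a)\,\psi(b)^{-1}.$$
Thus $a'\psi$ is conjugate under $A_T$ to $\pi_T(w,a)\psi$.

Write $w=uw_0v$, where $u\in W_T$, $v\in W_U$, and $w_0$ is shortest in $W_TwW_U$. This double coset contains $\sigma(w)$, so $\sigma(w_0)=w_0$. In the notation of Lemma \ref{lemProjection}(3), the set $\tau(U_0)$ is therefore $\sigma$-invariant, and
$$\pi_T(w,a)=\tau(\pi_{U_0}(v,a))\in A_{\tau(U_0)}.$$
The minimality of $|U|$ forces $U_0=U$. Then $\pi_U(v,a)=a$, and $a'\psi$ is conjugate under $A_T$ to $\tau(a)\psi$. There are at most $|T|!$ injections $\tau\colon U\to T$, so the result follows.
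\end{proof}

We use the \emph{clique-cube complex} $\mathcal C$. Its vertices are the cosets $xA_T$, where $T$ is a possibly empty clique of $\Gamma$, and its cubes are the intervals for inclusion. It is a finite-dimensional $\CAT(0)$ cube complex \cite{GP,CMW}, and $\widehat A$ acts on it preserving inclusion.

An edge from $xA_T$ to $xA_{T\cup\{s\}}$ has \emph{type} $s$. Parallel edges have the same type, and two hyperplanes of the same type do not cross. So the hyperplanes of type $s$ are dual to a tree $\mathcal T_s$. The edges of type $s$ at the vertices $xA_\emptyset$ and $x'A_\emptyset$ are parallel exactly when $x^{-1}x'\in A_{\mathrm{lk}(s)}$, where $\mathrm{lk}(s)$ is the set of neighbours of $s$ in $\Gamma$. Hence the edge stabilisers of $\mathcal T_s$ in $A$ are the conjugates of $A_{\mathrm{lk}(s)}$.

\begin{proof}[Proof of Theorem \ref{thmCliques}]
The hypothesis passes to induced subgraphs. So by induction on $|S|$, we may assume that $A_T$ has bounded fixed subgroups for every proper subset $T$ of $S$. Let $\gamma\in\widehat A$. It acts on $\mathcal C$ elliptically or hyperbolically \cite[II.6.6]{BH}.
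\medskip

\noindent\underline{Case 1: $\gamma$ is elliptic.} Subdivide $\mathcal C$ into the order complex of its poset of vertices. Since $\gamma$ preserves the order, its fixed set is the subcomplex spanned by the fixed vertices. This subcomplex is convex, hence connected, and $\Fix(\gamma)$ acts on its $1$-skeleton without inversions.

By Proposition \ref{propFusion}, the number of orbits of vertices is bounded in terms of $\Gamma$. The same holds for edges, since each vertex lies below at most $2^{|S|}$ others. The stabiliser of $xA_T$ is conjugate to the fixed subgroup of $x^{-1}\gamma x$ in $A_T$. Its rank is bounded by hypothesis, so the rank of $\Fix(\gamma)$ is bounded.
\medskip

\noindent\underline{Case 2: $\gamma$ is hyperbolic.} Choose $m\ge1$ with $g=\gamma^m\in A$. Let $S'$ be the set of $s\in S$ such that $g$ is hyperbolic on $\mathcal T_s$, and let $l_s$ be the corresponding axis. The set $S'$ is non-empty, because the combinatorial distance in $\mathcal C$ is the sum of the distances in the trees.

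Let $Q\le A$ be the intersection of the stabilisers of all edges of all the $l_s$. By Theorem \ref{thmIntersections}, it is a proper parabolic subgroup. The element $\gamma$ permutes the trees and commutes with $g$, so it permutes the axes $l_s$ and normalises $Q$. By Lemma \ref{lemRestriction} and the induction hypothesis, $\Fix(\gamma)\cap Q$ has bounded rank.

The group $\Fix(\gamma)$ commutes with $g$, so it acts on each $l_s$ by translations. This defines a homomorphism $\Fix(\gamma)\to\Z^{S'}$ with kernel $\Fix(\gamma)\cap Q$. The image has rank at most $|S|$, so the rank of $\Fix(\gamma)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} and Corollary \ref{corMixed}]
Theorem \ref{thmMain} follows from Theorems \ref{thmSpherical} and \ref{thmCliques}. In the setting of the corollary, every clique defines an Artin group with bounded fixed subgroups, by Theorem \ref{thmSpherical}, \cite[Theorem 1.2]{JV} and Lemma \ref{lemProducts}. So Theorem \ref{thmCliques} applies again.
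\end{proof}

\end{document}
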